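\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\cF}{\mathcal{F}_0}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ov}{\overline{v}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\title{Limits of classical solutions for a rigid body in a two-dimensional ideal flow with vortex sheets and no symmetry}
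\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Delort's compactness method gives weak solutions of the two-dimensional Euler equations for vortex sheets with a distinguished sign. With a moving rigid body it was known to work for a disk, under a mirror symmetry. We treat a smooth body of any shape, free to rotate, without symmetry, and we identify the limits of classical solutions with regularized data. They stay in Delort's class and satisfy the Euler equations, Newton's laws and the energy inequality for all times. The only possible defect is a nonnegative scalar stress on the boundary, which exerts no net force or torque. It can be made arbitrarily small, and we give three conditions under which it has no effect. We do not prove that it can always be removed. We also prove that point vortices with positive intensities never reach the boundary of a smooth domain, so that their motion is global.
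\end{abstract}

\section{Introduction}

\subsection{Motion of a body in a two-dimensional ideal flow}

A rigid body of mass $m>0$ and moment of inertia $\mathcal J>0$ initially occupies the closed region $\cS$ bounded by a smooth Jordan curve, and its center of mass is at the origin. A perfect fluid of unit density fills $\cF:=\R^2\setminus\cS$. The fluid obeys the incompressible Euler equations and does not cross the boundary. The body translates and rotates under the action of the pressure.

We write $x^\perp:=(-x_2,x_1)$ and $d(x):=\operatorname{dist}(x,\partial\cS)$. The unit normal $\n$ points out of the fluid, and $\tau:=\n^\perp$.

\subsection{Equations in the body frame}

In the frame attached to the body, let $v$ and $q$ be the velocity and the pressure of the fluid, and let $v_S:=\ell+rx^\perp$ be the velocity of the body. The equations are
\begin{gather}
\partial_t v+[(v-v_S)\cdot\nabla]v+rv^\perp+\nabla q=0,\quad \div v=0\quad\text{in }\cF,\label{E1}\\
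v\cdot\n=v_S\cdot\n\quad\text{on }\partial\cS,\label{E2}\\
m\ell'=\int_{\partial\cS}q\,\n\,ds-mr\ell^\perp,\qquad
\mathcal Jr'=\int_{\partial\cS}q\,x^\perp\cdot\n\,ds.\label{E3}
\end{gather}
We set $\p:=(\ell_1,\ell_2,r)$. The vorticity $\om:=\curl v$ is transported by $v-v_S$.

\subsection{Vortex sheets data}

This system has global solutions for smooth data \cite{ORT} and for vorticities in $L^p_c$, $p>1$ \cite{GS}. For a fluid alone, Delort \cite{Delort} obtained weak solutions when the vorticity is a measure in $H^{-1}$ with a distinguished sign. An integrable part of any sign may be added \cite{VW,Schochet}. The recent preprint \cite{Li} addresses arbitrary signs, again for a fluid alone.

A boundary raises a further question, because Delort's test functions vanish near it. Lopes Filho, Nussenzveig Lopes and Xin \cite{LNX01,LNX06} allowed test functions which slip along the boundary and called the resulting solutions \emph{boundary-coupled}. They constructed such solutions under a mirror symmetry. Sueur \cite{Sueur} extended this construction to a moving disk, with the same symmetry. His paper is our starting point.

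Without symmetry, Iftimie, Lopes Filho, Nussenzveig Lopes and Sueur \cite{ILNS} studied fixed obstacles. They showed that the circulation around an obstacle can only increase in Delort's limit, and that the limit is boundary-coupled if the circulation is conserved. For moving bodies there are also measure-valued solutions \cite{CKNRT}, whose defects are not confined to the boundary.

\subsection{Loss of the mirror symmetry}

In the symmetric case each sign of the vorticity lives in a domain bounded by an open curve. Testing the vorticity equation with a weight which increases along that curve bounds the tangential velocity in $L^2_{loc}$. This bound prevents the vorticity from concentrating at the boundary.

No such weight exists on a closed curve, and one does not expect the bound to hold. A vortex of unit intensity and radius $\eps$, at distance $2\eps$ from the body, has bounded energy and formally keeps circling the body at a speed of order $1/\eps$. We shall therefore let the vorticity concentrate and compute what the concentration leaves in the equations. Since nothing separates the two signs any more, we work in Delort's class.

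\subsection{A velocity decomposition}

Let $\cH$ be the space of divergence free fields $\ov\in L^2(\R^2)$ which coincide in $\cS$ with a rigid velocity $v_S=\ell_v+r_vx^\perp$. We write $v$ for the restriction to $\cF$, and we use the scalar product
\[
(\ov,\overline w):=m\,\ell_v\cdot\ell_w+\mathcal Jr_vr_w+\int_{\cF}v\cdot w\,dx
\]
and its norm $\|\cdot\|$.

The Kirchhoff potentials $\Phi_1,\Phi_2,\Phi_3$ are harmonic in $\cF$, vanish at infinity, and have normal derivatives $\n_1$, $\n_2$, $x^\perp\cdot\n$. They satisfy $\nabla^k\Phi_i=O(|x|^{-1-k})$. Let $G>0$ be the Dirichlet Green function of $-\Delta$ in $\cF$ which is bounded at infinity, and let
\[
K[\om]:=-\nabla^\perp\int_{\cF}G(\cdot,y)\,d\om(y).
\]
If $\ov\in\cH$ and $\om=\curl v$ is a finite measure on $\cF$, then
\begin{equation}\label{decomp}
v=u+\nabla\Phi,\qquad u:=K[\om],\qquad \Phi:=\sum_{i=1}^3\p_i\Phi_i,
\end{equation}
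and this splitting is orthogonal. As the energy is finite, the circulation around the body is $-\om(\cF)$.

\subsection{Cauchy data}

We call \emph{Delort's class} the set $\cD$ of the $\ov\in\cH$ whose vorticity is a finite measure on $\cF$ with negative part $\om^-\in L^1(\cF)$. Its support may be unbounded and may touch the body.

A \emph{regularization} of $\ov_0\in\cD$ is a sequence $\ov^n_0\to\ov_0$ in $\cH$ whose vorticities $\om_0^n\in C^\infty_c(\cF)$ are bounded in $L^1$ and satisfy
\begin{equation}\label{reg}
\int_{\cF}\om_0^n\,dx\to\om_0(\cF),\qquad
\lim_{\eps\to0}\ \sup_n\ \sup_{|A|\leq\eps}\int_A(\om_0^n)^-dx=0 .
\end{equation}
If $\om_0$ has compact support in $\cF$, mollification gives one. The general case is treated in the appendix.

\subsection{Weak formulation}

A \emph{test function} is a field $\Psi\in\cH$ whose restriction to the fluid is in $C^1_c(\overline{\cF})$. Its \emph{slip} is the function $[\Psi]:=(\Psi|_{\cF}-\Psi_S)\cdot\tau$ on $\partial\cS$. We set
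\[
b(\ov,\Psi):=\int_{\cF}\Big(v\cdot[(v-v_S)\cdot\nabla]\Psi-r_v\,v^\perp\cdot\Psi\Big)dx-m\,r_v\,\ell_v^\perp\cdot\ell_\Psi .
\]

\begin{Definition}\label{def}
Let $\ov\in C([0,\infty);\cH-w)$, and let $\sigma(t)$ be a bounded, weakly measurable family of measures on $\partial\cS$. We say that $\ov$ is a \emph{weak solution with wall stress} $\sigma$ and initial data $\ov_0$ if, for all test functions $\Psi$ and all $t\geq0$,
\begin{equation}\label{weak}
(\ov(t),\Psi)-(\ov_0,\Psi)=\int_0^tb(\ov,\Psi)\,dt'+\int_0^t\!\!\int_{\partial\cS}\partial_\tau[\Psi]\,d\sigma\,dt'.
\end{equation}
It is \emph{boundary-coupled} on $[0,T]$ if the last term vanishes for all $\Psi$ and all $t\leq T$.
\end{Definition}

The boundary-coupled solutions are the weak solutions of \cite{Sueur}, with rotation added. Whatever $\sigma$ is, the last term vanishes when the slip is constant. This has two consequences.
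\begin{itemize}
\item Test functions supported in the fluid give the Euler equations in Delort's sense.
\item Test functions which are rigid near the body give Newton's two laws. The force and the torque are then expressed through the momentum flux of $v$ alone.
\end{itemize}
Thus $\sigma$ acts as the stress $\sigma\,\tau\otimes\tau$ of a massless film lying on the body.

\subsection{Main results}

We denote by $\mm(t):=\om_0(\cF)-\om(t)(\cF)$ the increase of the circulation around the body.

\begin{Theorem}\label{T1}
Let $\ov_0\in\cD$, let $(\ov_0^n)$ be any regularization, and let $\ov^n$ be the corresponding classical solutions of \eqref{E1}--\eqref{E3}. A subsequence converges in $C([0,T];\cH-w)$, for every $T$, to a weak solution $\ov$ with wall stress $\sigma$. It has the following properties.
\begin{enumerate}
\item[(a)] For all $t$, $\ov(t)\in\cD$, $\|\ov(t)\|\leq\|\ov_0\|$ and $\mm(t)\geq0$. If the $\om_0^n$ are nonnegative, so is $\om(t)$.
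\item[(b)] $\|\p'\|_{L^\infty(0,\infty)}\leq C\|\ov_0\|^2$, where $C$ depends only on the body.
\item[(c)] For almost every $t$ the measure $\sigma(t)$ is nonnegative and, with an absolute constant $C$,
\[
\sigma(t)(\partial\cS)\leq\min\big(\|\ov_0\|^2-\|\ov(t)\|^2,\ C\,\mm(t)^2\big).
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
For every $\ov_0\in\cD$ and every $\eta>0$ there is a global weak solution satisfying (a)--(c), with $\om(t)\geq0$ if $\om_0\geq0$, and such that $\sigma(t)(\partial\cS)\leq\eta$ for almost every $t$.
\end{Theorem}

For $x\in\partial\cS$ let
\[
\mathcal P|\om|(x):=\int_{\cF}|\partial_{\n}G(x,y)|\,d|\om|(y).
\]
When $\om\geq0$ this is the tangential velocity $|K[\om]\cdot\tau|$.

\begin{Theorem}\label{T3}
The solution of Theorem \ref{T1} is boundary-coupled on $[0,T]$ in each of the following cases.
\begin{enumerate}
\item[(i)] It conserves either the energy or the circulation on $[0,T]$.
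\item[(ii)] $\mathcal P|\om|\in L^2((0,T)\times\partial\cS)$.
\item[(iii)] The $\om_0^n$ are nonnegative and supported at a fixed positive distance from the body, and $T\leq T_0$. Here $T_0>0$ depends only on the body, on that distance, and on the bounds for the energy and for $\|\om_0^n\|_{L^1}$.
\end{enumerate}
\end{Theorem}

Condition (ii) is the analogue of the estimate of \cite{LNX01,LNX06}. It is required of the limit only, so the approximations may concentrate.

We stress what is not proved. We do not know whether $\eta=0$ is possible in Theorem \ref{T2}, nor whether a limit in Theorem \ref{T1} can fail to be boundary-coupled. Letting $\eta\to0$ does not help, since new concentrations may appear. By (c), a failure requires that the body absorb a positive amount of vorticity.

For finitely many point vortices we can exclude absorption altogether. Let $\cO$ be either $\cF$ or a bounded domain with smooth boundary. Let $G$ be its Green function, and put
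\[
\tilde G(x,y):=G(x,y)+\frac1{2\pi}\log|x-y|,\qquad \mathcal R(x):=\tilde G(x,x).
\]
Let $W(t,x)$ be a continuous field, tangent to $\partial\cO$ and Lipschitz in $x$, locally uniformly in $t\geq0$. It accounts for the circulations and for any given motion of the body.

\begin{Theorem}\label{T4}
Let $\gamma_1,\dots,\gamma_N>0$. For all distinct initial positions in $\cO$, the solution of
\begin{equation}\label{PV}
x_i'=W(t,x_i)-\sum_{j\neq i}\gamma_j\nabla_x^\perp G(x_i,x_j)-\frac{\gamma_i}2\nabla^\perp\mathcal R(x_i),\qquad 1\leq i\leq N,
\end{equation}
is global. No vortex reaches the boundary or another vortex in finite time.
\end{Theorem}

Donati, Godard-Cadillac and Iftimie \cite{DGI} proved this for the half-plane and the disk. For general domains they obtained only necessary conditions for a collapse with the boundary. As far as we know the general case was open.

Section \ref{S2} contains the proofs of Theorems \ref{T1}--\ref{T3}, and Section \ref{S3} that of Theorem \ref{T4}.

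\section{Proof}\label{S2}

We fix a smooth nonincreasing function $\xi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection{A regularized sequence}

By \cite{ORT}, the data $\ov_0^n$ launch global classical solutions $\ov^n$. They conserve the energy, and their vorticities are transported by measure preserving flows. Hence $\om^n(t)$ keeps its $L^1$ norm and its integral, and the second condition in \eqref{reg} holds uniformly in time. Integration by parts gives, for every test function,
\begin{equation}\label{classical}
\frac{d}{dt}(\ov^n,\Psi)=b(\ov^n,\Psi).
\end{equation}

We have $|b(\ov,\Psi)|\leq C_\Psi\|\ov\|^2$, and the test functions are dense in $\cH$. By Ascoli's theorem a subsequence, which we do not relabel, converges to some $\ov$ in $C([0,T];\cH-w)$ for every $T$. In particular $\p^n\to\p$ locally uniformly, and
\begin{equation}\label{edef}
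\|\ov^n(t)-\ov(t)\|^2\to\|\ov_0\|^2-\|\ov(t)\|^2\qquad\text{for every }t.
\end{equation}

For fixed $t$, the Dunford--Pettis theorem gives a subsequence of $(\om^n(t))^-$ which converges weakly in $L^1_{loc}$ to some $f\in L^1(\cF)$. Thus $\om(t)$ is a finite measure and $\om(t)\geq-f$. Together with the next lemma, whose content is due to \cite{ILNS} for fixed obstacles, this proves (a).

\begin{Lemma}\label{mass}
For every $t$ we have $\mm(t)\geq0$ and
\[
\lim_{\eps\to0}\ \limsup_n\int_{\{d\leq\eps\}}|\om^n(t)|\,dx\leq\mm(t).
\]
\end{Lemma}

\begin{proof}
Let $\chi_\eps:=\xi(d/\eps)$. Any element of $\cD$ satisfies
\[
\int(1-\chi_\eps)\,d\om=\int v\cdot\nabla^\perp\chi_\eps\,dx.
\]
To see this, multiply $1-\chi_\eps$ by logarithmic cut-offs at infinity, whose gradients tend to $0$ in $L^2$. The right hand side is weakly continuous in $v$. With \eqref{reg} we get
\[
\int\chi_\eps\,\om^n(t)\,dx\to\mm(t)+\int\chi_\eps\,d\om(t).
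\]
As $\eps\to0$ the last integral tends to $0$. So does $\sup_n\int\chi_\eps(\om^n(t))^-dx$.
\end{proof}

\subsection{Estimate of the body acceleration}

We argue as in \cite{Sueur}. Let $\Psi_i\in\cH$ be equal to $\nabla\Phi_i$ in the fluid and to $e_1$, $e_2$, $x^\perp$ respectively in the body. By \eqref{decomp}, $(\ov^n,\Psi_i)=(\mathcal M\p^n)_i$, where $\mathcal M$ is the positive definite Gram matrix of the $\Psi_i$.

Since $\Psi_i\in L^2$ and $(1+|x|)\nabla\Psi_i\in L^2\cap L^\infty(\cF)$, the identity \eqref{classical} extends to $\Psi_i$ by truncation of its stream function. Moreover $|b(\ov,\Psi_i)|\leq C\|\ov\|^2$. Therefore $|(\p^n)'|\leq C\|\ov^n_0\|^2$, which gives (b).

\subsection{A decomposition of the nonlinearity}

After a further extraction, $(v^n-v)\otimes(v^n-v)$ converges weakly-$*$ to a bounded family $\M(t)$ of measures on $\overline{\cF}$, with values in the nonnegative symmetric matrices. By \eqref{edef},
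\begin{equation}\label{trace}
\operatorname{tr}\M(t)(\overline{\cF})\leq\|\ov_0\|^2-\|\ov(t)\|^2\quad\text{for a.e. }t.
\end{equation}
In $b$, only the term quadratic in $v$ fails to be weakly continuous. Hence
\begin{equation}\label{weakM}
(\ov(t)-\ov_0,\Psi)=\int_0^tb(\ov,\Psi)\,dt'+\int_0^t\!\!\int_{\overline{\cF}}\nabla\Psi:d\M\,dt'.
\end{equation}

We use Delort's theorem in the following form \cite{Delort,VW,Schochet}.

\begin{Proposition}\label{PD}
Let $v^n\rightharpoonup v$ in $L^2_{loc}$ of an open subset of $\R^2$, with $\div v^n=0$. Assume that $\curl v^n$ is locally bounded in $L^1$ and that $(\curl v^n)^-$ is locally equi-integrable. Then $v_1^nv_2^n\to v_1v_2$ and $(v_1^n)^2-(v_2^n)^2\to v_1^2-v_2^2$ in the sense of distributions.
\end{Proposition}

We apply it at each time and integrate in time by dominated convergence. It follows that in the open set $\cF$ the measure $\M(t)$ is a multiple of the identity. This part does not contribute to \eqref{weakM}, because $\div\Psi=0$.

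\begin{Lemma}\label{shear}
For almost every $t$, the component $\M_{\tau\n}(t)$ vanishes on $\partial\cS$.
\end{Lemma}

\begin{proof}
Let $g$ be smooth and $\Psi_\delta:=\nabla^\perp\big(g\,d^2\,\xi(d/\delta)\big)$, extended by $0$ in $\cS$. This test function is $O(\delta)$, its gradient is $O(1)$, and it is supported in $\{d\leq2\delta\}$. So the first two terms of \eqref{weakM} tend to $0$ with $\delta$. On the boundary $\nabla\Psi_\delta=2g\,\tau\otimes\n$ for all $\delta$. Hence $\int_0^t\int_{\partial\cS}g\,d\M_{\tau\n}\,dt'=0$ for all $t$ and $g$.
\end{proof}

On $\partial\cS$ we thus have
\begin{equation}\label{defsigma}
\M=\M_{\n\n}\,\mathrm{Id}+\sigma\,\tau\otimes\tau,\qquad\sigma:=\M_{\tau\tau}-\M_{\n\n}.
\end{equation}
For a test function, $\Psi-\Psi_S=[\Psi]\tau$ on the boundary, and $\tau\cdot\partial_\tau\Psi_S=0$. Therefore $\tau\cdot\partial_\tau\Psi=\partial_\tau[\Psi]$, and \eqref{weakM} becomes \eqref{weak}. The first upper bound in (c) follows from \eqref{trace}.

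\subsection{Introduction of the vorticity in the nonlinearity}\label{kernel}

We identify $\R^2$ with $\mathbb C$. A \emph{chart} is a conformal map $\mathcal Z$ from $\cF\cup\{\infty\}$ onto the upper half-plane. It sends one point of $\partial\cS$, its \emph{pole}, to infinity. Away from the pole it is smooth up to the boundary, where $|\mathcal Z'|$ is bounded from below. With $z=\mathcal Z(x)$ and $w=\mathcal Z(y)$,
\[
G(x,y)=\frac1{2\pi}\log\frac{|z-\bar w|}{|z-w|}.
\]

For a field $X\in C^1_c(\overline{\cF})$ tangent to the boundary, not necessarily divergence free, we define
\begin{align*}
H_X(x,y)&:=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y),\\
Q_X(u)&:=\int_{\cF}\Big(u\otimes u-\frac12|u|^2\,\mathrm{Id}\Big):\nabla X\,dx .
\end{align*}
The \emph{image} of $X$ in the chart is $Y(z):=\mathcal Z'(x)X(x)$. It is real on the real axis, so the extension $Y(\bar z):=\overline{Y(z)}$ is locally Lipschitz. Differentiating $G$ gives
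\begin{equation}\label{H}
2\pi H_X(x,y)=\Re\Big(\frac{Y(z)-Y(\bar w)}{z-\bar w}-\frac{Y(z)-Y(w)}{z-w}\Big).
\end{equation}
If $X$ vanishes near the pole, then $H_X$ is bounded by the Lipschitz constant of $Y$. It is also continuous off the diagonal.

The next lemma is the symmetrization of Delort and Schochet.

\begin{Lemma}\label{sym}
Let $X$ vanish near the pole of a chart, let $\ov\in\cD$ and $u=K[\om]$. Then
\[
Q_X(u)=-\frac12\iint_{\cF\times\cF}H_X\,d\om\,d\om .
\]
\end{Lemma}

\begin{proof}
If $\om\in C^\infty_c(\cF)$, then
\[
\div\Big(u\otimes u-\frac12|u|^2\mathrm{Id}\Big)=\om u^\perp,\qquad u^\perp(x)=\int\nabla_xG(x,y)\,\om(y)\,dy.
\]
We integrate by parts and symmetrize in $x,y$. There is no boundary term, since $u$ and $X$ are tangent.

In general we use the regularization of Lemma \ref{approx}. The left hand side passes to the limit by strong convergence in $L^2$. The measure $|\om|$ has no atom, because $\om\in H^{-1}_{loc}$. So the diagonal is negligible for $|\om|\otimes|\om|$, and its neighborhoods have uniformly small mass for $\lambda^n\otimes\lambda^n$. Away from the diagonal, narrow convergence applies.
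\end{proof}

\subsection{Concentration of the vorticity at the boundary}

The following lemma completes the proof of Theorem \ref{T1}.

\begin{Lemma}\label{sign}
For almost every $t$, $\sigma(t)\geq0$ and $\sigma(t)(\partial\cS)\leq C\,\mm(t)^2$.
\end{Lemma}

\begin{proof}
Fix a chart, a function $g\in C^\infty_c(\R;[0,1])$ and a bounded time interval $I$. Let $h(s):=s\,\xi(s/\delta)$ for $\delta$ small, and let $X_\delta$ be the field with image $Y=-i\,g(z_1)h(z_2)$. Its gradient is bounded uniformly in $\delta$, is supported in $\{d\leq C\delta\}$, and equals $-g\,\n\otimes\n$ on the boundary.

Since $v^n-u^n$ converges strongly, $\M$ is also the defect measure of $u^n$. Its traceless part is $\frac12\sigma(\tau\otimes\tau-\n\otimes\n)$ and is carried by the boundary. Hence
\[
\lim_n\int_IQ_{X_\delta}(u^n)\,dt=\int_IQ_{X_\delta}(u)\,dt+\frac12\int_I\!\int g\,d\sigma\,dt.
\]
The first term on the right tends to $0$ with $\delta$. By Lemma \ref{sym},
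\begin{equation}\label{sigmaH}
\int_I\!\int g\,d\sigma\,dt=-\lim_{\delta\to0}\lim_n\int_I\iint H_{X_\delta}\,\om^n(x)\,\om^n(y)\,dx\,dy\,dt.
\end{equation}

We now compute the kernel. Write $h_z:=h(z_2)$ and $h_w:=h(w_2)$. Formula \eqref{H} gives
\[
-2\pi H_{X_\delta}=\frac{(g(z_1)h_z+g(w_1)h_w)(z_2+w_2)}{|z-\bar w|^2}
-\frac{(g(z_1)h_z-g(w_1)h_w)(z_2-w_2)}{|z-w|^2}.
\]
Replacing $g(w_1)$ by $g(z_1)$ changes this by at most $2\delta\|g'\|_\infty$. Thus
\[
-2\pi H_{X_\delta}=g(z_1)\,k+O(\delta),\qquad k:=A\alpha-B\beta,
\]
where
\[
A:=\frac{h_z+h_w}{z_2+w_2},\quad B:=\frac{h_z-h_w}{z_2-w_2},\quad
\alpha:=\frac{(z_2+w_2)^2}{|z-\bar w|^2},\quad\beta:=\frac{(z_2-w_2)^2}{|z-w|^2}.
\]
We have $0\leq\beta\leq\alpha\leq1$ and $0\leq A\leq1$. Moreover $B\leq A$, because $h(s)/s$ is nonincreasing. Finally $|B|\leq\|h'\|_\infty$, which does not depend on $\delta$. Consequently
\[
0\leq k\leq C_0
\]
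with an absolute constant $C_0$.

Since $0\leq h\leq2\delta$, we also have $k\leq6\delta/|z-w|$. In addition $k=0$ when both $z_2$ and $w_2$ exceed $2\delta$. Therefore $g(z_1)k\leq6\sqrt\delta$ unless $x$ and $y$ both lie in the layer $\Lambda:=\{d\leq C\sqrt\delta\}$. We conclude that
\[
-2C_0\|\om^n\|_{L^1}\int_\Lambda(\om^n)^--C\sqrt\delta
\ \leq\ -2\pi\iint H_{X_\delta}\,\om^n\om^n
\ \leq\ C_0\Big(\int_\Lambda|\om^n|\Big)^2+C\sqrt\delta .
\]
The lower bound tends to $0$ with $\delta$, uniformly in $n$ and $t$. For the upper bound we use Lemma \ref{mass} and Fatou's lemma. Then \eqref{sigmaH} yields
\[
0\leq\int_I\!\int g\,d\sigma\,dt\leq\frac{C_0}{2\pi}\int_I\mm^2\,dt.
\]
Since $I$ and $g$ are arbitrary, and two charts cover the boundary, the lemma follows.
\end{proof}

\subsection{A small wall stress}

We prove Theorem \ref{T2}. The device of restarting a solution in order to discard its energy defect is borrowed from the theory of dissipative solutions \cite{BFH}.

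Set $t_0:=0$. Suppose that $\ov$ is constructed up to time $t_k$, with $\ov(t_k)\in\cD$. Continue it by Theorem \ref{T1} and Lemma \ref{approx}, with $\ov(t_k)$ as initial data. The set
\[
\{t\geq t_k:\ \|\ov(t)\|^2\leq\|\ov(t_k)\|^2-\eta\}
\]
is closed, by weak lower semicontinuity, and it does not contain $t_k$. Let $t_{k+1}>t_k$ be its least element, or $+\infty$ if it is empty. By (c), $\sigma(t)(\partial\cS)\leq\eta$ almost everywhere on $(t_k,t_{k+1})$.

Each restart lowers $\|\ov(t_k)\|^2$ by at least $\eta$, so there are at most $\|\ov_0\|^2/\eta$ of them. The identities \eqref{weak} add up over the successive intervals. Properties (a)--(c) persist, since the losses of energy and the increases of circulation on these intervals are nonnegative. \qed

\subsection{A square integrable tangential velocity}

Case (i) of Theorem \ref{T3} follows from (c). We prove case (ii).

Fix a chart and $g\in C^\infty_c(\R)$. This time let
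\[
X_\delta:=\nabla^\perp(\varphi_\delta\circ\mathcal Z),\qquad\varphi_\delta(z):=g(z_1)\,z_2\,\xi(z_2/\delta),
\]
extended by $0$ in the body. This is a test function, it tends to $0$ in $\cH$, and its slip $\pm g|\mathcal Z'|$ does not depend on $\delta$. Sums of such slips, taken over two charts, are dense in $C^1(\partial\cS)$. By \eqref{weak}, it is enough to show that $\int_0^T|b(\ov,X_\delta)|\,dt\to0$.

The field $U:=\nabla\Phi-v_S$ is smooth, divergence free and tangent, and $v-v_S=u+U$. After an integration by parts,
\[
b(\ov,X_\delta)=Q_{X_\delta}(u)+\int u\cdot(U\cdot\nabla)X_\delta
-\int X_\delta\cdot\big[((u+U)\cdot\nabla)\nabla\Phi+rv^\perp\big].
\]
Since $U$ is tangent, $(U\cdot\nabla)X_\delta$ is bounded uniformly in $\delta$. It is supported in $\{d\leq C\delta\}$. Hence the last two integrals are $O(\sqrt\delta)$, uniformly in time.

For the first term we claim that
\begin{equation}\label{dom}
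|H_{X_\delta}(x,y)|\leq C\,\frac{z_2+w_2}{|z-\bar w|^2},
\end{equation}
uniformly in $\delta$. The image $Y=|\mathcal Z'|^2\nabla^\perp\varphi_\delta$ is supported in $\{z_2\leq2\delta\}$ and satisfies $|Y|\leq C$ and $|\nabla Y|\leq C/\delta$. We distinguish two cases.
\begin{itemize}
\item If $|z-w|\geq(z_2+w_2)/4$, then $|z-\bar w|\leq9|z-w|$. The claim follows from $|\nabla_zG|=w_2/(\pi|z-w||z-\bar w|)$ and the symmetric formula for $|\nabla_wG|$.
\item Otherwise $z_2$, $w_2$ and $|z-\bar w|$ are comparable. The kernel vanishes unless they are $O(\delta)$, and it is $O(1/\delta)$ by \eqref{H}.
\end{itemize}

By the semigroup property of the Poisson kernel,
\[
\frac1\pi\iint\frac{z_2+w_2}{|z-\bar w|^2}\,d|\om|\,d|\om|=\int_{\partial\cS}(\mathcal P|\om|)^2\,|\mathcal Z'|^{-1}ds.
\]
By assumption this is integrable on $(0,T)$. For fixed $x\neq y$, $H_{X_\delta}(x,y)=0$ when $\delta$ is small. Lemma \ref{sym} and dominated convergence give $\int_0^T|Q_{X_\delta}(u)|\,dt\to0$. \qed

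\subsection{Data away from the body}

We prove case (iii) by showing that the vorticity stays away from the body up to time $T_0$. Then $\mm=0$ by the computation in Lemma \ref{mass}, and (c) gives $\sigma=0$. The argument combines a confinement estimate of Marchioro's type with an iteration of De Giorgi's type. We drop the index $n$.

For $k=1,2$ the function $y\mapsto\nabla^k_x\tilde G(x,y)$ is harmonic and bounded, and its boundary values are $\frac1{2\pi}\nabla_x^k\log|x-y|$. The maximum principle gives
\begin{equation}\label{Gtilde}
|\nabla_x^k\tilde G(x,y)|\leq C\,d(x)^{-k}.
\end{equation}
Choose $\delta_0$ so small that $d$ is smooth on $\{d\leq4\delta_0\}$ and that the initial vorticities vanish there. Let $\Gamma$ bound their $L^1$ norms. For $\delta_0\leq d(x)\leq3\delta_0$, \eqref{Gtilde} shows that
\[
(v-v_S)(x)=\int\frac{(x-y)^\perp}{2\pi|x-y|^2}\,\om(y)\,dy+O(1).
\]

Let $c>0$ and $T_0\leq\delta_0/c$ be constants to be chosen. For $j\geq0$ put
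\[
\rho_j:=(2+2^{-j})\delta_0,\qquad A_j(t):=\{d+ct<\rho_j\},\qquad m_j:=\sup_{t\leq T_0}\int_{A_j(t)}\om\,dx.
\]
We prove by induction that $m_j\leq16\,\Gamma\,4^{-j}$. This is clear for $j\leq2$. Assume that it holds up to some $j\geq2$.

Let $\phi_j:=\chi_j(d+ct)$, where $\chi_j$ is nonincreasing, equals $1$ below $\rho_{j+1}$ and $0$ above $\rho_j$, and satisfies $|\chi_j^{(k)}|\leq C2^{kj}$ for $k=1,2$. We have
\[
\frac d{dt}\int\phi_j\,\om=\int\big(c\chi_j'+(v-v_S)\cdot\nabla\phi_j\big)\,\om.
\]
For $i\leq j-2$, the set $A_i\setminus A_{i+1}$ is at distance at least $2^{-i-2}\delta_0$ from $A_j$. The complement of $A_0$ is at distance at least $\delta_0/2$ from $A_j$. So, on the support of $\nabla\phi_j$, the vorticity outside $A_{j-1}$ and the bounded remainder together induce a velocity of size at most
\[
C+C\sum_{i\leq j-2}2^im_i\leq C(1+\Gamma).
\]
We take $c$ equal to this last constant. The term $c\chi_j'\leq0$ then absorbs that velocity.

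The contribution of the vorticity in $A_{j-1}$ can be symmetrized, and it is at most $C4^jm_{j-1}^2$. Since $\int\phi_j\,\om=0$ initially,
\[
m_{j+1}\leq CT_0\,4^jm_{j-1}^2\leq C'T_0\,\Gamma^2\,4^{-j}.
\]
This closes the induction if $C'T_0\Gamma\leq4$. Letting $j\to\infty$, we find that $\om$ vanishes on $\{d\leq\delta_0\}$ for $t\leq T_0$. \qed

\section{Point vortices}\label{S3}

We prove Theorem \ref{T4}. In this section $d$ is the distance to $\partial\cO$.

\subsection{A corrected impulse}

In the half-plane the impulse $\sum\gamma_id(x_i)$ is conserved. For a curved boundary we correct it with the curvature. Near $\partial\cO$ let
\[
\phi:=d+\tfrac12(\Delta d)\,d^2,\qquad X:=\nabla^\perp\phi,
\]
and cut $\phi$ off outside a collar of the boundary. The field $X$ is smooth, tangent and divergence free. On the boundary $\nabla^2d=(\Delta d)\,\tau\otimes\tau$, and therefore $\nabla^2\phi=(\Delta d)\,\mathrm{Id}$. In complex notation $X=2i\bar\partial\phi$, so that
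\begin{equation}\label{conf}
\bar\partial X=0\quad\text{on }\partial\cO.
\end{equation}

\begin{Lemma}\label{impulse}
For $x\neq y$ close enough to $\partial\cO$,
\[
|H_X(x,y)|\leq C\big(d(x)+d(y)\big),\qquad|X\cdot\nabla\mathcal R(x)|\leq C\,d(x).
\]
\end{Lemma}

\begin{proof}
Assume first that $\partial\cO$ is connected, so that the charts of Section \ref{kernel} are available. Fix three charts with distinct poles. One of these poles is at a fixed distance from both $x$ and $y$. In that chart $z$ and $w$ stay in a bounded set, $z_2\leq Cd(x)$ and $w_2\leq Cd(y)$.

The image $Y$ is smooth on the closed upper half-plane, and $\bar\partial Y=0$ on the real axis by \eqref{conf}. Its extension therefore satisfies $|\bar\partial Y(\zeta)|\leq C|\zeta_2|$ on bounded sets. The function $\Re\,\partial Y$ is even in $\zeta_2$, hence locally Lipschitz. For $w'\in\{w,\bar w\}$,
\[
\frac{Y(z)-Y(w')}{z-w'}=\int_0^1\Big(\partial Y+\frac{\overline{z-w'}}{z-w'}\,\bar\partial Y\Big)\big(z+s(w'-z)\big)\,ds.
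\]
On both segments $|\zeta_2|\leq z_2+w_2$, and for equal values of $s$ the two points are at distance at most $2w_2$. Now \eqref{H} gives $|H_X|\leq C(z_2+w_2)$.

Next, $2\pi\mathcal R=\log(2z_2/|\mathcal Z'|)$, so that
\[
2\pi X\cdot\nabla\mathcal R=\frac{\Im Y}{z_2}-\Re\frac{X\mathcal Z''}{\mathcal Z'}.
\]
Since $\Im Y$ vanishes on the axis,
\[
\frac{\Im Y}{z_2}=\partial_2\Im Y+O(z_2)=\Re(\partial Y-\bar\partial Y)+O(z_2)=\Re\,\partial Y+O(z_2).
\]
Moreover $\partial Y=\partial X+X\mathcal Z''/\mathcal Z'$ and $\Re\,\partial X=\frac12\div X=0$. This proves the second estimate.

Suppose now that the boundary has several components. Each component $\Sigma$ bounds a simply connected domain of the sphere which contains $\cO$. Let $G_\Sigma$ be its Green function, to which the above applies. Near $\Sigma\times\Sigma$, the difference $G_\Sigma-G$ is bounded, is harmonic in each variable, and vanishes when either variable is on $\Sigma$. It is thus the product of $d(x)d(y)$ and a smooth function. The same holds for $G$ near $\Sigma\times\Sigma'$ when $\Sigma'\neq\Sigma$. As $X\cdot\nabla d=O(d)$, such functions contribute $O(d(x)d(y))$ to $H_X$ and $O(d(x)^2)$ to $X\cdot\nabla\mathcal R$.
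\end{proof}

\subsection{Distance to the boundary}

Suppose that the maximal time $T^*$ of a solution of \eqref{PV} is finite. Let $d_1(t)\leq\dots\leq d_N(t)$ be the distances of the vortices to the boundary, in increasing order. We show by descending induction on $k$ that $\inf_{[0,T^*)}d_k>0$. This kind of induction on clusters is classical for point vortices, see \cite{MP}.

Assume that $d_{k+1}\geq\delta$ on $[0,T^*)$. For $k=N$ there is no assumption. We may take $\delta$ so small that Lemma \ref{impulse} applies, and that $d/2\leq\phi\leq2d$, on $\{d\leq\delta\}$.

Consider a connected component of the set of times where $d_k<\delta/2$. During it no vortex has its distance in $[\delta/2,\delta)$. So the set $P$ of the indices of the $k$ vortices closest to the boundary does not change. The quantity $I:=\sum_{i\in P}\gamma_i\phi(x_i)$ is comparable to $d_k$, and
\begin{align*}
I'={}&\sum_{i<j,\ i,j\in P}\gamma_i\gamma_jH_X(x_i,x_j)+\frac12\sum_{i\in P}\gamma_i^2\,X\cdot\nabla\mathcal R(x_i)\\
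&+\sum_{i\in P}\gamma_i\Big(W\cdot\nabla\phi(x_i)+\sum_{j\notin P}\gamma_jX(x_i)\cdot\nabla_xG(x_i,x_j)\Big).
\end{align*}
The first line is $O(d_k)$ by Lemma \ref{impulse}. For $j\notin P$, the function $G(\cdot,x_j)$ is bounded in $C^2(\{d\leq\delta/2\})$ by a constant which depends only on $\delta$ and $\cO$. The expression in parentheses is therefore a Lipschitz function of $x_i$, and it vanishes when $x_i\in\partial\cO$. Hence $|I'|\leq C_\delta I$.

At the left end of the component, either $t=0$ or $d_k=\delta/2$. Gronwall's lemma gives
\[
d_k(t)\geq c\,\min\big(\delta,d_k(0)\big)\,e^{-C_\delta T^*},
\]
with $c>0$ depending only on the intensities. This completes the induction.

\subsection{Absence of collisions}

All the vortices thus stay in a set $\{d\geq\delta\}$ with $\delta>0$. We rewrite \eqref{PV} as
\[
x_i'=\sum_{j\neq i}\gamma_j\frac{(x_i-x_j)^\perp}{2\pi|x_i-x_j|^2}+V(t,x_i),\qquad
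V:=W-\sum_{j=1}^N\gamma_j\nabla_x^\perp\tilde G(\cdot,x_j).
\]
The bound \eqref{Gtilde} holds in $\cO$, so $V$ is Lipschitz on $\{d\geq\delta\}$, uniformly for $t<T^*$.

The first sum conserves both $\sum\gamma_i|x_i|^2$ and $\sum_{i<j}\gamma_i\gamma_j\log|x_i-x_j|$. By Gronwall's lemma the first quantity remains bounded. The derivative of the second one is
\[
\sum_{i<j}\gamma_i\gamma_j\frac{(x_i-x_j)\cdot(V(t,x_i)-V(t,x_j))}{|x_i-x_j|^2},
\]
which is bounded. Since the intensities are positive, the mutual distances are bounded from below. The solution therefore stays in a compact subset of the phase space, which contradicts $T^*<\infty$. \qed

\section*{Appendix}

\begin{Lemma}\label{approx}
Every $\ov_0\in\cD$ has a regularization with the following additional properties.
\begin{itemize}
\item $\om_0^n\to\om_0$ narrowly on $\cF$.
\item $|\om_0^n|\leq\lambda^n$ for some measures $\lambda^n$ which converge narrowly to $|\om_0|$.
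\item $\om_0^n\geq0$ if $\om_0\geq0$.
\end{itemize}
\end{Lemma}

\begin{proof}
We keep $\p$ fixed, so only $u=K[\om_0]$ has to be approximated. Map $\cF$ conformally onto the punctured unit disk $\mathbb D\setminus\{0\}$. This preserves Dirichlet integrals. The measure $\om_0$ is pushed forward to a finite measure $\mu$ with $\mu^-\in L^1$. Since a point has zero capacity, $\mu=-\Delta\psi$ in $\mathbb D$ for some $\psi\in H^1_0(\mathbb D)$, which is the stream function of $u$ up to its sign.

Let $P_s$ be the Dirichlet heat semigroup of $\mathbb D$. The function $P_s\mu=-\Delta P_s\psi$ is smooth and bounded, and $P_s\psi\to\psi$ in $H^1_0$ as $s\to0$. The semigroup preserves positivity and does not increase mass. Hence $P_s\mu^\pm\to\mu^\pm$ narrowly, and
\[
|P_s\mu|\leq P_s|\mu|,\qquad(P_s\mu)^-\leq P_s\mu^-\to\mu^-\ \text{ in }L^1.
\]
Choose $\chi_s\in C^\infty_c(\mathbb D\setminus\{0\};[0,1])$ such that $\|(1-\chi_s)P_s\mu\|_{L^2}\leq s$. Take $s=1/n$, and define $\om_0^n$ and $\lambda^n$ by pulling the measures $\chi_sP_s\mu$ and $P_s|\mu|$ back to $\cF$. The negative parts are dominated by a sequence which converges in $L^1(\cF)$, and this gives the second condition in \eqref{reg}. The other properties follow from the convergences above.
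\end{proof}

\end{document}
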